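\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ass}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bH}{\bm{H}}
\newcommand{\Ssm}{\mathcal{S}^{\mathrm{sm}}}
\newcommand{\Sfi}{\mathcal{S}^{\mathrm{fi}}}
\newcommand{\Csm}{C_{\mathrm{sm}}}
\newcommand{\Cfi}{C_{\mathrm{fi}}}
\newcommand{\dfi}{d_{\mathrm{fi}}}
\newcommand{\tU}{\tilde{U}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

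\begin{center}
{\Large \textbf{On the Non-Concentration of the Smoother and the Filter\\[1mm]
for the Geometric Lorenz Model: A Short Proof}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This article gives a short proof of a theorem of Paulin, Jasra, Crisan and Beskos:
when the geometric Lorenz model is observed in uniform noise, neither the smoother
nor the filter concentrates on the true state. The supports of both keep an expected
diameter of the order of the noise, the first at all observation times and the second
at infinitely many. The original proof for the filter uses ergodic theory to control
the approaches of the signal to the equilibrium. We show that no such control is needed.
It is enough to look at the times when one explicit sequence sets a new record.
The argument uses only calculus in one variable. It applies to every trajectory that
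does not converge to the equilibrium, with constants that do not depend on the trajectory.
\end{abstract}

\section{Introduction}

In data assimilation one often has a deterministic model, an unknown initial state,
and a stream of noisy measurements. The conditional law of the initial state given the
measurements is called the smoother, and that of the current state is called the filter.
Since there is only a finite dimensional unknown, one might hope that both laws shrink
to point masses as the data accumulate. For chaotic dynamics this hope can fail.
Judd and Smith \cite{JS} described the obstruction in terms of states that the
observations cannot tell apart. Lalley \cite{La} and Lalley and Nobel \cite{LN} studied
when an orbit can be recovered from both past and future data. Upper bounds on the error
of the filter for small noise are given in \cite{SS}, and the long time behaviour of
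the filter for uniformly hyperbolic maps is analysed in \cite{OKB}.

This paper concerns the geometric Lorenz model \cite{ABS,Gu}, which is not uniformly
hyperbolic, because its trajectories can linger near an equilibrium for arbitrarily long.
The main result of Paulin, Jasra, Crisan and Beskos \cite{PJCB} is that, for this model
and uniform noise of size $\epsilon$, the supports of the smoother and the filter
have expected diameter at least a constant times $\epsilon$. For the smoother this
holds at every observation time, and the proof is brief. For the filter it holds along
an infinite sequence of times, and the proof rests on a long construction of
\emph{anti-leaf sets}. These are curves of initial states whose total distance from the
signal, summed over all observations so far, is comparable to their present distance
from it.

We prove both bounds, and our contribution is a much simpler construction of the
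anti-leaf sets. Move the initial point slightly in the expanding direction. On its
$n$th lap around the attractor, the perturbed trajectory runs early or late. The
derivative of this delay is an explicit sequence, which is unbounded even after
multiplication by $(3/4)^n$. The rescaled sequence therefore sets infinitely many
records. At a record, the present delay dominates the effect of the perturbation on
all the earlier laps together, and this is the property required of an anti-leaf set.

The paper is arranged as follows. Section \ref{secprelim} fixes the observation scheme,
and Section \ref{seccomparison} relates our argument to earlier ones. Section
\ref{secmodel} defines the model. The bounds for the smoother and the filter are in
Sections \ref{secsmoother} and \ref{secfilter}. The anti-leaf sets are constructed in
the Appendix.

\subsection{Preliminaries}\label{secprelim}

Throughout, $\|\cdot\|$ is the maximum norm, or the matrix norm that it induces, and
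diameters refer to this norm. Let $(\Psi_t)_{t\ge0}$ be a semiflow on a set
$\Lambda\subset\R^3$, and write $\bv(t):=\Psi_t(\bv)$. The signal starts at a point
$\bu\in\Lambda$. At the times $t_i:=ih$, where $h>0$ and $i=0,1,\ldots$, we observe
\[
\bm{Y}_i:=\bH\bu(t_i)+\bm{Z}_i .
\]
Here $\bH$ is a non-zero $d_o\times3$ matrix, and the $\bm{Z}_i$ are independent and
uniform on $[-\epsilon,\epsilon]^{d_o}$. Probabilities and expectations are taken over
the noise, with $\bu$ fixed.

As in \cite{PJCB}, the prior density is positive on $\Lambda$, and the support of the
smoother is the set where its density is positive. The filter is the image of the
smoother under $\Psi_{t_k}$. Given $\bm{Y}_0,\ldots,\bm{Y}_k$, the two supports are thus
\[
\Ssm_k=\{\bv\in\Lambda:\ \|\bm{Y}_i-\bH\bv(t_i)\|\le\epsilon\text{ for }0\le i\le k\},
\qquad \Sfi_k=\Psi_{t_k}(\Ssm_k).
\]
The following observation from \cite{PJCB} is the only probabilistic step.

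\begin{lem}[Nearby trajectories survive the observations]\label{lemsurvive}
Suppose that $\bv\in\Lambda$ satisfies
\[
\sum_{i=0}^k\|\bv(t_i)-\bu(t_i)\|\le\frac{\epsilon}{d_o\|\bH\|}.
\]
Then $\E(\diam\,\Ssm_k)\ge\frac12\|\bv-\bu\|$ and
$\E(\diam\,\Sfi_k)\ge\frac12\|\bv(t_k)-\bu(t_k)\|$.
\end{lem}

\begin{proof}
If $Z$ is uniform on $[-\epsilon,\epsilon]$ and $a\in\R$, then
$\PP(|Z+a|>\epsilon)\le|a|/(2\epsilon)$. A union bound over the times and coordinates gives
\[
\PP(\bv\notin\Ssm_k)\le\frac{d_o\|\bH\|}{2\epsilon}\sum_{i=0}^k\|\bv(t_i)-\bu(t_i)\|\le\frac12 .
\]
The point $\bu$ always lies in $\Ssm_k$, and both claims follow.
\end{proof}

\subsection{Comparison with the work of Paulin, Jasra, Crisan and Beskos}\label{seccomparison}

Our Theorems \ref{thmleaf}--\ref{thmfilter} correspond to the theorems with the same
numbers in \cite{PJCB}. We do not revisit the rest of that paper, which contains
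conditional extensions to other systems, a description of the limiting support of the
smoother, and upper bounds. Our treatment of the smoother, and the passage from
anti-leaf sets to the filter, follow \cite{PJCB}. They are included to make the proof
complete.

The anti-leaf sets are built in \cite{PJCB} through six lemmas. These compare two
trajectories that may be in different parts of the flow at the same moment, and the
resulting bounds deteriorate when the signal comes close to the equilibrium. Times at
which the bounds are useful are then found with Birkhoff's theorem. This requires the
existence of an ergodic invariant measure $\mu_f$ with bounded density for the Lorenz
map, which is quoted from \cite{GP}. The conclusion holds for $\mu_f$-almost every value
of the expanding coordinate of the starting point.

Our proof differs in two ways. Firstly, we differentiate along the curve of initial
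states, so only one trajectory is considered at a time. The resulting bound for a lap
does not involve its duration. Secondly, we choose the times by a record argument, which
works however closely the signal approaches the equilibrium. No invariant measure or
recurrence estimate is used, and the proof relies on no outside result. The conclusion
is also stronger: only countably many values of the expanding coordinate are excluded,
and the constants are the same for all the others.

Two of our tools are familiar in dynamics. Choosing records is an elementary form of
Pliss's lemma \cite{Pl} and of the method of hyperbolic times \cite{ABV}; for their use
with Lorenz-type systems see, for instance, \cite{APPV,GY}. Lemma \ref{lemdistortion} is
a variant of a standard distortion estimate for interval maps. It can be found in Section
2.4 of Shen \cite{Sh}, who attributes the estimate to Tsujii, and the sum appearing in
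it to Benedicks and Carleson and to Tsujii. To our knowledge, the new points are to take
records of the derivative of the delay, and to combine them with Lemma \ref{lemlap}.

\section{Lower bounds for the geometric model}\label{secgeometric}

We first write down the model of \cite{PJCB} in a form suited to differentiation.
We then treat the smoother and the filter in turn.

\subsection{Description of the model}\label{secmodel}

The parameters are positive numbers $\lambda_1,\lambda_2,\lambda_3,\theta$. Put
$\alpha:=\lambda_3/\lambda_1$ and $\beta:=\lambda_2/\lambda_1$. We work under the same
conditions as \cite{PJCB}.

\begin{ass}\label{assparam}
$\quad\dfrac1{\sqrt2}<\alpha<1,\qquad\beta>\log_23,\qquad
\dfrac{2^\alpha}{\sqrt2\,\alpha}<\theta<2^\alpha$.
\end{ass}

Let $I:=[-1/2,1/2]$. The Lorenz map $f:I\setminus\{0\}\to I$ is
$f(y):=\sgn(y)(\theta|y|^\alpha-1/2)$. By Assumption \ref{assparam},
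\begin{equation}\label{eqexpand}
f'(y)=\alpha\theta|y|^{\alpha-1}>\sqrt2 .
\end{equation}

We denote by $\bw(t;y,z)$ the trajectory that starts at the point $(y,z,1)$ of the
square $S:=I\times I\times\{1\}$. It consists of \emph{laps}, numbered $j=0,1,\ldots$.
Lap $j$ begins at time $T_j$ at the point $(y_j,z_j,1)\in S$. It has a \emph{linear
phase}, which ends at time $E_j$, followed by a \emph{turn} back to $S$. Starting from
$y_0=y$, $z_0=z$, $T_0=0$, and writing $\sigma_j:=\sgn(y_j)$, these quantities are given by
\begin{equation}\label{eqrecursion}
\begin{aligned}
y_{j+1}&=f(y_j), & z_{j+1}&=z_j|y_j|^\beta-\sigma_j/4,\\
E_j&=T_j-\lambda_1^{-1}\log|y_j|,\qquad & T_{j+1}&=E_j+3\pi/2 .
\end{aligned}
\end{equation}
In the linear phase $T_j\le t\le E_j$, the trajectory solves
$\dot\bw=(\lambda_1w_1,-\lambda_2w_2,-\lambda_3w_3)$, so
\begin{equation}\label{eqlinear}
\bw(t;y,z)=\left(\sigma_je^{-\lambda_1(E_j-t)},\ z_je^{-\lambda_2(t-T_j)},\ e^{-\lambda_3(t-T_j)}\right).
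\end{equation}
In the turn $E_j\le t\le T_{j+1}$, it is
\begin{equation}\label{eqturn}
\bw(t;y,z)=R_{\sigma_j}\left(t-E_j,\ z_j|y_j|^\beta,\ |y_j|^\alpha\right),
\end{equation}
where
\[
R_\sigma(s,a,b):=\Big(\sigma(1+r\sin s),\ a-\frac{\sigma s}{6\pi},\ 1-r\cos s\Big),
\qquad r:=\Big(1-\frac{2s}{3\pi}\Big)(1-b)+\frac{2s}{3\pi}\Big(\frac32-\theta b\Big).
\]
The formulas agree at the times $E_j$ and $T_{j+1}$. In the $(w_1,w_3)$ plane, $r$ and
$s$ are polar coordinates about the point $(\sigma_j,1)$. Since
$b=|y_j|^\alpha\le2^{-\alpha}<2/3$ and $\theta b<1$, we always have $r\ge1/3$.
If $y_j=0$, then the linear phase of lap $j$ never ends, and the trajectory converges
to the origin.

The state space $\Lambda$ is the union of these trajectories, and the semiflow of the
model is $\Psi_t(\bw(s;y,z))=\bw(s+t;y,z)$. Every $\bu\in\Lambda$ can be written as
\begin{equation}\label{eqorigin}
\bu=\bw(t_*;x,z)\qquad\text{with }x,z\in I,\quad 0\le t_*<T_1 .
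\end{equation}
We call $x$ and $\bu$ \emph{regular} if the iterates $x_j$ of $x$ under $f$ are all
non-zero, that is, if $\bu(t)$ does not converge to the origin. As $f$ is at most
two-to-one, all but countably many $x$ are regular. In particular, almost every $x$ is
regular with respect to any absolutely continuous measure, such as $\mu_f$.

\subsection{Lower bound for the smoother}\label{secsmoother}

Let $p:=3\pi/2+\lambda_1^{-1}\log2$ and $\Csm:=2+2p/\log2$.

\begin{theorem}[Leaf sets]\label{thmleaf}
Every $\bu\in\Lambda$ lies on a segment $U(\bu)\subset\Lambda$ such that
$\{\|\bv-\bu\|:\bv\in U(\bu)\}=[0,d(\bu)]$ for some $d(\bu)>0$, and
\[
\|\bv(t)-\bu(t)\|\le2^{1-t/p}\|\bv-\bu\|\qquad\text{for all }\bv\in U(\bu),\ t\ge0 .
\]
\end{theorem}

\begin{theorem}[Lower bound for the smoother]\label{thmsmoother}
Let $\bu\in\Lambda$ and $\bar h:=\min(h,1)$. If
$\bar h\epsilon\le\Csm d_o\|\bH\|\,d(\bu)$, then
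\[
\E(\diam\,\Ssm_k)\ge\frac{\bar h\,\epsilon}{2\Csm d_o\|\bH\|}\qquad\text{for every }k\ge0 .
\]
\end{theorem}

\begin{rem}
The bound is written in \cite{PJCB} with $h$ in place of $\bar h$. On any bounded range
of $h$ this changes only the constant. Some cap on $h$ is necessary: when $\bH$ is the
identity, the first observation already forces $\diam\,\Ssm_k\le2\epsilon$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmleaf}]
Write $\bu$ as in \eqref{eqorigin}, and let $U(\bu):=\{\bw(t_*;x,\zeta):\zeta\in I\}$.
The times $T_j,E_j$ and the first and third coordinates of $\bw(t;x,\zeta)$ do not
depend on $\zeta$. For two values of $\zeta$, the difference of the second coordinates
decays at rate $\lambda_2$ in the linear phases and is constant in the turns. Hence
$U(\bu)$ is a segment of positive length.

A time interval of length $p$ either meets at most one turn or contains a whole linear
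phase. In both cases, at least $\lambda_1^{-1}\log2$ of it is spent in linear phases.
Over such an interval the difference is therefore multiplied by at most
$2^{-\beta}\le1/2$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsmoother}]
Take $\bv\in U(\bu)$ with $\|\bv-\bu\|=\bar h\epsilon/(\Csm d_o\|\bH\|)$. The inequality
\begin{equation}\label{eqgeom}
\sum_{i\ge0}e^{-ai}\le1+\frac1a\qquad(a>0)
\end{equation}
gives $\sum_{i\ge0}2^{1-t_i/p}\le\Csm/\bar h$. By Theorem \ref{thmleaf}, the point $\bv$
satisfies the hypothesis of Lemma \ref{lemsurvive} for every $k$.
\end{proof}

\subsection{Lower bound for the filter}\label{secfilter}

\begin{theorem}[Anti-leaf sets]\label{thmantileaf}
There are constants $\Cfi,\dfi>0$, depending only on $\lambda_1,\lambda_2,\lambda_3,\theta$,
with the following property. Let $0<h\le1$, and let $\bu\in\Lambda$ be regular. Then for
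infinitely many $k$ there is a continuous curve $\tU(\bu,k)\subset\Lambda$ containing
$\bu$ such that
\begin{enumerate}
\item $\{\|\bv(t_k)-\bu(t_k)\|:\bv\in\tU(\bu,k)\}=[0,\tilde d(\bu,k)]$ for some
$\tilde d(\bu,k)\ge\dfi$, and
\item $\displaystyle\sum_{i=0}^k\|\bv(t_i)-\bu(t_i)\|\le\frac{\Cfi}{h}\,\|\bv(t_k)-\bu(t_k)\|$
for every $\bv\in\tU(\bu,k)$.
\end{enumerate}
\end{theorem}

The proof is in the Appendix. Theorem 2.3 of \cite{PJCB} also assigns a curve to each of
the remaining indices $k$, but allows $\tilde d(\bu,k)=0$ there. The choice
$\tU(\bu,k)=\{\bu\}$ at those indices recovers that statement.

\begin{theorem}[Lower bound for the filter]\label{thmfilter}
Let $0<h\le1$, and let $\bu\in\Lambda$ be regular. There are indices $k_1<k_2<\cdots$,
which do not depend on $\epsilon$ or $\bH$, such that whenever
$h\epsilon\le\Cfi d_o\|\bH\|\,\dfi$,
\[
\E(\diam\,\Sfi_{k_j})\ge\frac{h\,\epsilon}{2\Cfi d_o\|\bH\|}\qquad\text{for every }j\ge1 .
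\]
\end{theorem}

\begin{proof}
Let $k$ be any of the indices in Theorem \ref{thmantileaf}. By property 1, there is a
$\bv\in\tU(\bu,k)$ with $\|\bv(t_k)-\bu(t_k)\|=h\epsilon/(\Cfi d_o\|\bH\|)$. By
property 2, Lemma \ref{lemsurvive} applies to $\bv$.
\end{proof}

\appendix
\section{Appendix: construction of the anti-leaf sets}

Fix $z\in I$, and regard the quantities in \eqref{eqrecursion} as functions of $y$.
Primes denote derivatives in $y$. Wherever $y_0,\ldots,y_j$ are non-zero, define
\[
m_j:=\frac{y_j'}{y_j}=(\log|y_j|)',\qquad A_j:=\sum_{i=0}^jm_i,\qquad M_j:=\sum_{i=0}^j|m_i|,
\]
and let $A_{-1}:=0$. From \eqref{eqexpand} and \eqref{eqrecursion},
\begin{equation}\label{eqbasic}
|m_j|\ge\frac{2^{j/2}}{|y_j|},\qquad E_j'=T_{j+1}'=-\frac{A_j}{\lambda_1}.
\end{equation}
So $A_n$ measures the delay on lap $n$. We shall see that $M_j$ bounds the whole effect
of a change in $y$ on lap $j$. The first lemma finds laps on which the former dominates
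the latter.

\begin{lem}[Record laps]\label{lemrecord}
If $x$ is regular, then for infinitely many $n$,
\begin{equation}\label{eqrecord}
M_j(x)\le8\,(3/4)^{n-j}\,|A_n(x)|\qquad\text{for }0\le j\le n .
\end{equation}
\end{lem}

\begin{proof}
We have $|A_n|+|A_{n-1}|\ge|m_n|\ge2^{n/2}$ and $\sqrt2>4/3$. Hence the sequence
$(3/4)^n|A_n|$ is unbounded, and infinitely many of its terms are at least as large as
all the earlier ones. For such an $n$ and all $i\le n$,
\[
|m_i|\le|A_i|+|A_{i-1}|\le2\,(3/4)^{n-i}|A_n| .
\]
Summing over $i\le j$ gives \eqref{eqrecord}.
\end{proof}

The second lemma carries this information from $x$ to nearby points.

\begin{lem}[Distortion]\label{lemdistortion}
Let $x$ be regular, and let $J\subset I$ be an interval containing $x$, of length at most
$1/(2M_n(x))$. Then $y_0,\ldots,y_n$ do not vanish on $J$, and for all $y\in J$ and $j\le n$,
\[
M_j(y)\le2M_j(x),\qquad|A_n(y)-A_n(x)|\le4M_n(x)^2\,|y-x| .
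\]
\end{lem}

\begin{proof}
Let $J_0$ be the component of $x$ in the relatively open subset of $J$ on which
$y_0,\ldots,y_n$ are non-zero. By \eqref{eqexpand},
$m_j=y_j^{-1}\prod_{i<j}\alpha\theta|y_i|^{\alpha-1}$. Logarithmic differentiation gives
$m_j'/m_j=-m_j-(1-\alpha)\sum_{i<j}m_i$, so $|m_j'|\le|m_j|M_j$. Each $m_j$ has constant
sign on $J_0$, and summing we obtain
\[
|M_j'|\le M_j^2,\qquad|A_j'|\le M_j^2\qquad\text{on }J_0 .
\]
The first inequality says that $1/M_j$ is $1$-Lipschitz. As $J$ has length at most
$1/(2M_j(x))$, it follows that $M_j\le2M_j(x)$ on $J_0$. The second inequality then gives
the bound for $A_n$ on $J_0$.

Finally, \eqref{eqbasic} shows that $|y_j|\ge1/M_n(y)\ge1/(2M_n(x))$ on $J_0$ for all
$j\le n$. Since $f$ is continuous away from $0$, these bounds pass to the closure of
$J_0$ in $J$. Thus $J_0$ is both open and closed in $J$, and $J_0=J$.
\end{proof}

The third lemma says that lap $j$ contributes $O(M_j/h)$ to the summed distance,
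however long the lap lasts.

\begin{lem}[Summing over the observations]\label{lemlap}
There is a constant $K$, depending only on the parameters of the model, such that the
following holds. Let $J\subset I$ be a compact interval on which $y_0,\ldots,y_n$ do not
vanish. Let $0<h\le1$, and suppose that the times $s_i=s_0+ih$, $0\le i\le k$, lie in
$[0,\min_JT_{n+1}]$. Then for all $x,y\in J$,
\[
\sum_{i=0}^k\|\bw(s_i;y,z)-\bw(s_i;x,z)\|\le\frac Kh\,|y-x|\,\max_J\sum_{j=0}^nM_j .
\]
\end{lem}

\begin{proof}
The functions $T_j$ and $E_j$ are real analytic on $J$, so each equation $T_j(y)=s_i$ or
$E_j(y)=s_i$ either holds identically or has finitely many solutions. Hence $J$ splits
into finitely many closed intervals, on each of which every $\bw(s_i;y,z)$ is given by a
single formula \eqref{eqlinear} or \eqref{eqturn}. These functions of $y$ are therefore
continuous and piecewise smooth. It is enough to show, at an interior point $y$ of one
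of the pieces, that the times $s_i$ belonging to lap $j$ contribute at most $KM_j/h$ to
$\sum_i\|\partial_y\bw(s_i;y,z)\|$.

We have $z_0'=0$, and $|z_{j+1}'|\le|z_j'|+\beta|m_j|$ by \eqref{eqrecursion}. Together
with \eqref{eqbasic}, this gives
\begin{equation}\label{eqderivatives}
|T_j'|,\ |E_j'|\le M_j/\lambda_1,\qquad|z_j'|,\ |z_{j+1}'|\le\beta M_j .
\end{equation}
For the linear phase, we differentiate \eqref{eqlinear} and use
$\lambda_3<\lambda_1<\lambda_2$ to get
\[
\|\partial_y\bw(t;y,z)\|\le2\beta M_j\left(e^{-\lambda_3(E_j-t)}+e^{-\lambda_3(t-T_j)}\right).
\]
By \eqref{eqgeom}, the sum of this over the times $s_i\in[T_j,E_j]$ is at most
$4\beta(1+1/\lambda_3)M_j/h$.

For the turn, let $L$ be a Lipschitz constant of the smooth maps $R_{\pm1}$ on
$[0,3\pi/2]\times I\times[0,1]$. The three arguments of $R_{\sigma_j}$ in \eqref{eqturn}
have derivatives $-E_j'$, $z_{j+1}'$ and $\alpha|y_j|^\alpha m_j$. By
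\eqref{eqderivatives}, $\|\partial_y\bw\|\le L(\beta+1/\lambda_1)M_j$ there. A turn
contains at most $1+3\pi/(2h)\le6/h$ of the times $s_i$. So we may take
$K:=4\beta(1+1/\lambda_3)+6L(\beta+1/\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmantileaf}]
Write $\bu=\bw(t_*;x,z)$ as in \eqref{eqorigin}. Take any $n\ge1$ satisfying
\eqref{eqrecord}, and put
\[
A:=|A_n(x)|,\qquad\eta:=\min(1,\lambda_1)/512 .
\]
Then $M_n(x)\le8A$ and $\sum_{j\le n}M_j(x)\le32A$. Let $J$ be the closed interval of
length $\eta/A$ that starts at $x$ and extends towards $0$. Its length is at most
$1/(2M_n(x))\le|x|/2$, so $J\subset I$ and Lemma \ref{lemdistortion} applies. For
$y\in J$ it gives
\begin{equation}\label{eqonJ}
\sum_{j=0}^nM_j(y)\le64A,\qquad|A_n(y)-A_n(x)|\le256A^2\cdot\frac\eta A\le\frac A2 .
\end{equation}
Thus $A_n$ has constant sign on $J$, and its modulus lies between $A/2$ and $3A/2$.
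By \eqref{eqbasic}, the delay $\phi(y):=|E_n(y)-E_n(x)|$ satisfies
\begin{equation}\label{eqdelay}
\frac{A|y-x|}{2\lambda_1}\le\phi(y)\le\frac{3\eta}{2\lambda_1}\le1 .
\end{equation}

Since $h\le1$ and $t_*<E_n(x)$, we can choose $k$ with $t_*+t_k-E_n(x)\in[1,2]$.
Different values of $n$ give different values of $k$, because $E_{n+1}-E_n>3\pi/2$.
So Lemma \ref{lemrecord} supplies infinitely many $k$. Define
\[
\bv_y:=\bw(t_*;y,z),\qquad\tU(\bu,k):=\{\bv_y:y\in J\}.
\]

By \eqref{eqdelay}, $t_*+t_k-E_n(y)\in[0,3]\subset[0,3\pi/2]$ for all $y\in J$. Hence
$\bv_y(t_k)$ and $\bu(t_k)$ both lie in the turn of lap $n$, with the same sign
$\sigma_n$. In the $(w_1,w_3)$ plane their polar radii are at least $1/3$, and their
polar angles differ by $\phi(y)\le1$. Their Euclidean distance in that plane is therefore
at least $\frac13\sin\phi(y)\ge\frac5{18}\phi(y)$. Dividing by $\sqrt2$ to pass to the
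maximum norm, we obtain
\begin{equation}\label{eqlower}
\|\bv_y(t_k)-\bu(t_k)\|\ge\frac{\phi(y)}6\ge\frac{A|y-x|}{12\lambda_1}.
\end{equation}
On the other hand, Lemma \ref{lemlap} with $s_i=t_*+t_i$, together with \eqref{eqonJ}, gives
\begin{equation}\label{equpper}
\sum_{i=0}^k\|\bv_y(t_i)-\bu(t_i)\|\le\frac{64K}h\,A|y-x| .
\end{equation}
Comparing \eqref{eqlower} and \eqref{equpper} proves property 2 with
$\Cfi:=768K\lambda_1$.

By Lemma \ref{lemlap}, $\bv_y$ and $\bv_y(t_k)$ are continuous in $y$. So $\tU(\bu,k)$ is
a continuous curve, and $\|\bv_y(t_k)-\bu(t_k)\|$ is a continuous function on $J$ that
vanishes at $y=x$. At the other end of $J$ it is at least $\dfi:=\eta/(12\lambda_1)$, by
\eqref{eqlower}. This proves property 1.
\end{proof}

\end{document}
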